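\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\es}{\slashed{\epsilon}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\As}{\slashed{A}}
\newcommand{\phs}{\slashed{\hat p}}

\title{Soft gluons and the strong phase in $B\to J/\psi K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soft nonfactorizable contributions to $B\to J/\psi K$ are calculated including
the propagation of the intermediate color-octet $c\bar c$ pair. In the limit
$m_cv^2\gg\Lambda_{\rm QCD}$, this removes the endpoint divergence of chirally
enhanced spectator scattering and gives the light-cone sum rule an absorptive
part of definite sign. Extrapolation to the physical charm mass yields
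$\arg a_2\simeq-(70\div100)^\circ$, which agrees with the negative-phase solutions
of LHCb. With Coulomb wave functions, $|a_2|$ remains below experiment.
\end{abstract}

\section{Decay amplitude}

The amplitude of the color-suppressed decay $B\to J/\psi K$ is known from
experiment in modulus and, through its interference with the short-distance
amplitude in $B\to K\mu^+\mu^-$, also in phase \cite{LHCb}. The phase is close to
$\pm90^\circ$, while naive factorization gives zero. Corrections to factorization
have been studied in QCD factorization \cite{BBNS,CK,CY,Yang}, in $k_T$
factorization \cite{CL}, and with light-cone sum rules \cite{Khodja,MR,Melic}.
Here, we calculate the soft-gluon corrections together with their absorptive part.

In the notation of \cite{MR}, the matrix element reads
\begin{gather}
\langle J/\psi(p,\epsilon)K(q)|H_W|B\rangle=\sqrt2\,G_FV_{cb}V_{cs}^*\,
\epsilon\cdot q\;m_\psi f_\psi F^+_{BK}(m_\psi^2)\,a_2\,,\\
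a_2=C_2+\frac{C_1}{N_c}+2C_1\frac{\tilde F}{F^+_{BK}(m_\psi^2)}\,.
\label{a2}
\end{gather}
Penguin operators are neglected. The nonfactorizable amplitude $\tilde F$ is
defined by
\begin{equation}
\langle J/\psi K|\tilde{\cal O}_2|B\rangle=2\,\epsilon\cdot q\,m_\psi f_\psi\tilde F\,,
\qquad
\tilde{\cal O}_2=(\bar c\,\Gamma_\mu T^ac)(\bar s\,\Gamma^\mu T^ab)\,,
\end{equation}
with $\Gamma_\mu=\gamma_\mu(1-\gamma_5)$. We set $q^2=0$. The kaon energies in the
rest frames of the $B$ and of the $J/\psi$ are then
\begin{equation}
E=\frac{m_B^2-m_\psi^2}{2m_B}=1.731\ {\rm GeV}\,,\qquad
\omega=\frac{m_B^2-m_\psi^2}{2m_\psi}=2.951\ {\rm GeV}\,.
\end{equation}
The $J/\psi$ is longitudinally polarized. With $\hat p=p/m_\psi$ one has
$q=\omega(\hat p-\epsilon)$ and $\epsilon\cdot q=\omega$. We also write $q=En_-$
and $v_B=(n_++n_-)/2$ for the $B$ velocity, with $n_\pm^2=0$, and introduce the
projectors
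\begin{equation}
\Lambda_\pm=\tfrac14\slashed n_\mp\slashed n_\pm=\tfrac12(1\pm\phs\es)\,,\qquad
\qs\Lambda_+=0\,,\qquad \qs\es=2\omega\Lambda_+\,.
\label{proj}
\end{equation}
The label $\perp$ refers to the two directions orthogonal to $p$ and $q$.

\section{Nonfactorizable effects}

Two soft contributions to $\tilde F$ have received most of the attention. In the
first, a gluon emitted by the charm pair becomes a constituent of the kaon.
Meli\'c and R\"uckl \cite{MR,Melic} obtained for it the real value
$\tilde F=0.009\div0.017$ from light-cone sum rules. In the second, the gluon is
absorbed by the spectator quark. At twist 3 this term is enhanced by
$\mu_K=m_K^2/(m_s+m_u)$, and in QCD factorization it is proportional to the
divergent integral $\int_0^1d\tau/\tau$ \cite{CY}. Replacing the integral by a free
complex parameter gives $a_2=0.19^{+0.14}_{-0.12}$ \cite{Cheng} and leaves the
phase open. Dropping it in favor of three-particle terms gives an almost real
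$a_2$ \cite{Yang}. In \cite{CL} the spectator term is evaluated with models for
transverse-momentum dependent wave functions.

We derive both contributions from one gluon emission vertex, which is valid also
for gluon energies of the order of the charmonium binding energy
$E_b\sim m_cv^2$. The idea that color-octet states at this scale cure an endpoint
divergence is due to Beneke and Vernazza \cite{BV}, who applied it to $P$-wave
charmonia at leading twist. The two bound-state matrix elements needed below were
calculated at negative gluon energy by Garcia i Tormo and Soto \cite{GS} for
$\Upsilon\to\gamma X$. The new results are the finite spectator amplitude
(\ref{sp}), the value (\ref{X}), (\ref{bethe}) of the endpoint integral, the
complex sum rule (\ref{sr}), and the sign of $\im a_2$.

As in \cite{BV}, we take $m_b\to\infty$ at fixed $m_c/m_b$, so that
$E_b\gg\Lambda_{\rm QCD}$. We work to leading order in $v$ and in one-gluon
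exchange with the $B$--$K$ system, while Coulomb exchange within the charm pair is
summed. Of the $1/m_b$ corrections we keep the two classes just described.

\paragraph{\it Gluon emission vertex.}
Let the charm pair emit a gluon with momentum $k$ and field $A=A^aT^a$, where
$iD=i\partial+gA$. Its energy in the $J/\psi$ frame is $k_0=\hat p\cdot k$. For
$k_0\gg E_b$ the binding is negligible. Each charm quark has momentum $p/2$, and
the $J/\psi$ projector is $f_\psi\es(m_\psi+\ps)/(4N_c)$. The terms $p\cdot A$
cancel between the two emission diagrams, which leaves
\begin{align}
\langle J/\psi\,g|\bar c\,\Gamma_\mu T^ac|0\rangle
&=-\frac{gf_\psi}{8N_c}\,
\frac{\Tr[\es(m_\psi+\ps)(\As^a\ks\Gamma_\mu-\Gamma_\mu\ks\As^a)]}{p\cdot k+k^2}
\nonumber\\
&=\frac{gf_\psi m_\psi}{4N_c}\,\frac{\Tr[\es\As^a\ks\gamma_\mu\gamma_5]}{p\cdot k+k^2}\,.
\label{hard}
\end{align}
The vector current has dropped out, as charge conjugation requires. In what
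follows $|k^2|\ll p\cdot k$. Let $[a,b,c]$ denote the antisymmetrized product
$\slashed a\slashed b\slashed c$, with unit weight. Then
$\Tr[\slashed a\slashed b\slashed c\gamma_\mu\gamma_5]\,\Gamma^\mu=4[a,b,c](1-\gamma_5)$,
and (\ref{hard}) amounts to the replacement
\begin{equation}
\tilde{\cal O}_2\;\to\;\frac{gf_\psi m_\psi}{N_c\;p\cdot k}\;
\bar s\,\big[G_E(k_0)V_E+G_M(k_0)V_M\big](1-\gamma_5)\,b
\label{vertex}
\end{equation}
with $G_E=G_M=1$. We have split $[\epsilon,A,k]$ into its chromoelectric and
chromomagnetic parts in the $J/\psi$ frame,
\begin{equation}
V_E=[\epsilon,\,k_0A-(\hat p\cdot A)k,\,\hat p]\,,\qquad V_M=[\epsilon,A,k]-V_E\,.
\end{equation}

For $k_0\ll m_c$ the emission is described by the multipole expansion
\cite{pNRQCD}. The time component of the axial current creates a $^1S_0$ octet
pair at $\mathbf r=0$, which turns into the $J/\psi$ through
$g(\boldsymbol\sigma_c-\boldsymbol\sigma_{\bar c})\cdot\mathbf B/2m_c$. The space
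components contain $\boldsymbol\nabla/m_c$ and create a $^3P_1$ octet pair, which
turns into the $J/\psi$ through $g\,\mathbf r\cdot\mathbf E$. By rotational
invariance the two amplitudes are proportional to $V_M$ and $V_E$, respectively.
Between the two vertices the pair propagates with
\begin{equation}
R=\frac1{k_0-E_b-H_8+i0}\,,\qquad
H_8=-\frac{\boldsymbol\nabla^2}{m_c}+\frac{\alpha_s}{2N_cr}\,.
\end{equation}
Recoil, higher multipoles and local operators containing a field strength are
suppressed by powers of $k_0/m_c$ or $v$. In the overlap region
$E_b\ll k_0\ll m_c$ one has $R\to1/k_0$, and the result must coincide with
(\ref{hard}). This fixes the normalization. Hence (\ref{vertex}) holds at leading
order in both regions, with
\begin{equation}
G_M=\frac{k_0}{\psi(0)}\,(R\,\psi)(0)\,,\qquad
G_E=\frac{k_0}{3\psi(0)}\,(\boldsymbol\nabla\cdot R\,\mathbf r\,\psi)(0)\,,
\label{Gdef}
\end{equation}
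where $\psi$ is the $J/\psi$ wave function. The spectrum of $H_8$ is $[0,\infty)$,
and $G_i(\infty)=1$. Therefore
\begin{equation}
G_i(k_0)=\int_{E_b}^\infty d\Delta\,\rho_i(\Delta)\,\frac{k_0}{k_0-\Delta+i0}\,,
\qquad\int_{E_b}^\infty d\Delta\,\rho_i(\Delta)=1\,,\qquad i=E,M\,.
\label{disp}
\end{equation}
Both form factors vanish linearly at $k_0=0$. Gluons with
$k_0\sim\Lambda_{\rm QCD}$ are thus suppressed by a further factor
$\Lambda_{\rm QCD}/E_b$.

\paragraph{\it Form factors.}
The Coulomb ground state is $\psi=\psi(0)e^{-\kappa_0r}$, with
$\kappa_0=C_F\alpha_sm_c/2$ and $E_b=\kappa_0^2/m_c$. Define
\begin{equation}
\kappa=\sqrt{m_c(E_b-k_0-i0)}\,,\quad w=\frac{\kappa-\kappa_0}{\kappa+\kappa_0}\,,\quad
\xi=\frac1{N_c^2-1}\,,\quad\eta=\frac{\xi\kappa_0}{\kappa}=\xi\,\frac{1-w}{1+w}\,,
\end{equation}
so that $k_0=-4E_bw/(1-w)^2$. One has $k_0R=(\kappa^2-\kappa_0^2)\,{\cal R}$, where
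${\cal R}=(-\boldsymbol\nabla^2+\kappa^2+2\xi\kappa_0/r)^{-1}$. The $S$- and
$P$-wave parts of this Coulomb Green function have the standard representations
\begin{align}
{\cal R}(\mathbf r,0)&=\frac{\kappa}{2\pi}\int_0^\infty dt\,
e^{-\kappa r(1+2t)}\,t^\eta(1+t)^{-\eta}\,,\nonumber\\
\boldsymbol\nabla'{\cal R}(\mathbf r,\mathbf r')\big|_{\mathbf r'=0}
&=\mathbf r\,\frac{\kappa^3}{\pi}\int_0^\infty dt\,
e^{-\kappa r(1+2t)}\,t^{1+\eta}(1+t)^{1-\eta}\,.
\end{align}
Integrating over $\mathbf r$ in (\ref{Gdef}) and substituting $y=t/(1+t)$, one finds
\begin{equation}
G_M=2w(1+w)\int_0^1dy\,\frac{y^\eta(1-y)}{(1+wy)^3}\,,\qquad
G_E=4w(1+w)^3\int_0^1dy\,\frac{y^{1+\eta}(1-y)}{(1+wy)^5}\,.
\label{Gint}
\end{equation}
At large $N_c$, that is for $\xi=0$, these reduce to
\begin{equation}
G_M=w\,,\qquad G_E=\tfrac13\,w(2+w)\,.
\label{Glarge}
\end{equation}

In our decay $k_0$ is positive and runs over the cut. There
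$k_0=E_b/\sin^2(\theta/2)$ with $0<\theta<\pi$, while $w=e^{-i\theta}$ and
$\eta=i\nu$, $\nu=\xi\tan(\theta/2)$. Complex conjugation sends $w\to1/w$ and
$\eta\to-\eta$. After the substitution $y\to1/y$ in $G_i^*$, the difference
$G_i-G_i^*$ is given by (\ref{Gint}) with the integration extended to infinity.
Using $\int_0^\infty dy\,y^{a-1}(1+wy)^{-n}=w^{-a}B(a,n-a)$, we obtain
\begin{align}
\im G_M&=-(1+\xi)\,\sin\theta\;\frac{\pi\nu\,e^{-\nu\theta}}{\sinh\pi\nu}\,,\nonumber\\
\im G_E&=-\frac{2+\xi}3\,\sin\theta\,(1+\cos\theta)(1+\nu^2)\;
\frac{\pi\nu\,e^{-\nu\theta}}{\sinh\pi\nu}\,.
\label{ImG}
\end{align}
The densities $\rho_i=-\im G_i/(\pi\Delta)$ are therefore positive and bounded,
and they fall like $\Delta^{-3/2}$.

\paragraph{\it Spectator scattering.}
The spectator antiquark has soft momentum $l$ in the $B$ meson and momentum
$\tau q+k_\perp$ in the kaon. With $\ell=n_-\cdot l$, the gluon has
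$k_0=\tau\omega$, $p\cdot k=\tau Em_B$ and $k^2=-2\tau E\ell$. In the usual
two-particle approximation, the projectors \cite{BF} are
$-(if_Bm_B/4)\,{\cal B}\gamma_5$ and $(if_K/4)\,{\cal K}$, with
\begin{align}
{\cal B}&=\tfrac12(1+\slashed v_B)\big(\phi_+(\ell)\,\slashed n_++\phi_-(\ell)\,\slashed n_-\big)\,,
\nonumber\\
{\cal K}&=\qs\gamma_5\,\phi_K(\tau)-\mu_K\gamma_5\Big(2\tau\Lambda_++2\bar\tau\Lambda_-
+\tau\bar\tau\,\qs\gamma_\perp^\beta\frac{\partial}{\partial k_\perp^\beta}\Big)\,.
\end{align}
Here $\bar\tau=1-\tau$, and we have inserted $\phi_p=1$ and
$\phi_\sigma=6\tau\bar\tau$, as the equations of motion require in this
approximation. Writing $G_EV_E+G_MV_M=V^\alpha A_\alpha$, one has
\begin{equation}
2\omega\tilde F_{\rm sp}=-\frac{g^2C_F}{N_c^2}\,\frac{f_Kf_Bm_B}{16}\int d\tau\,d\ell\;
\Tr\Big[\gamma_\alpha{\cal K}\,\frac{V^\alpha}{k^2\,p\cdot k}\,(1-\gamma_5)\,{\cal B}\gamma_5\Big]\,.
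\label{trace}
\end{equation}

At $k=\tau q$ the magnetic part vanishes, and
$V^\alpha=\tau\omega\,\gamma_\perp^\alpha(\Lambda_+-\Lambda_-)G_E$. Since
$\gamma_{\perp\alpha}\gamma_\perp^\beta\gamma_\perp^\alpha=0$, the derivative in
${\cal K}$ gives nothing when it acts on the scalar factors. The same identity
disposes of the $l_\perp$ derivative in the $B$ projector, which we have not
displayed. At this order it could only act on $1/k^2$ together with
$\partial/\partial k_\perp$. Acting on the numerator, $\partial/\partial k_\perp^\beta$
gives $\es\phs\gamma_{\perp\beta}\,G_E$ for $\alpha$ along $\hat p$, and
$\frac12\es\,[\gamma_\perp^\alpha,\gamma_{\perp\beta}]\,G_M$ for transverse
$\alpha$. With (\ref{proj}), the contributions to $\gamma_\alpha{\cal K}V^\alpha$ are
\begin{equation}
\begin{array}{ll}
\text{twist 2:}&2\tau\omega\,\phi_K\,\gamma_5\qs\,G_E\,,\\[2pt]
\text{twist 3, no derivative:}&4\mu_K\tau\omega\,\gamma_5(\tau\Lambda_+-\bar\tau\Lambda_-)\,G_E\,,\\[2pt]
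\text{twist 3, derivative of }V_E:\quad&4\mu_K\tau\omega\,\gamma_5\,\bar\tau\Lambda_-\,G_E\,,\\[2pt]
\text{twist 3, derivative of }V_M:&4\mu_K\tau\omega\,\gamma_5\,\bar\tau\Lambda_+\,G_M\,.
\end{array}
\end{equation}
The terms with $\Lambda_-$ cancel. Using $\Tr[\qs{\cal B}]=4E\phi_+$,
$\Tr[\Lambda_+{\cal B}]=2\phi_+$ and $\lambda_B^{-1}=\int d\ell\,\phi_+/\ell$ in
(\ref{trace}), we arrive at
\begin{equation}
\tilde F_{\rm sp}=\frac{\pi\alpha_sC_F}{N_c^2}\,\frac{f_Kf_B}{2E\lambda_B}
\left[\int_0^1\frac{d\tau}\tau\,\phi_K(\tau)\,G_E(\tau\omega)+\frac{\mu_K}E\,X\right],
\label{sp}
\end{equation}
where
\begin{equation}
X=\int_0^1d\tau\,\Big[G_E(\tau\omega)+\frac{\bar\tau}\tau\,G_M(\tau\omega)\Big]\,.
\label{Xdef}
\end{equation}
For $G_i=1$, the twist-2 term and the magnetic term reproduce Eq.~(3.6) of
\cite{CY} for a nonrelativistic $J/\psi$. The electric term in $X$ supplies the
constant by which that equation differs from the massless result \cite{BBNS}.
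The endpoint divergence is thus purely chromomagnetic. Since $G_M(0)=0$, the
integral (\ref{Xdef}) converges.

Its value in the nonrelativistic limit follows from (\ref{disp}). With
$L(\Delta)=\ln|\omega/\Delta-1|-i\pi\,\Theta(\omega-\Delta)$ one has
\begin{equation}
X=\int d\Delta\,\Big[\rho_M+\frac\Delta\omega\,(\rho_E-\rho_M)\Big]L(\Delta)\,.
\end{equation}
By (\ref{ImG}), $\rho_i\le{\rm const}\cdot E_b^{1/2}\Delta^{-3/2}$. Rescaling
$\Delta$ by $\omega$ then shows that the second term is $O(\sqrt{E_b/\omega})$. The
same bound holds for the error made by replacing $L$ with
$\ln(\omega/\Delta)-i\pi$ in the first term. Hence
\begin{equation}
X=\ln\frac{\omega}{\bar\Delta}-i\pi+O\big(\sqrt{E_b/\omega}\,\big)\,,\qquad
\ln\bar\Delta=\int d\Delta\,\rho_M(\Delta)\ln\Delta\,.
\label{X}
\end{equation}
The limiting imaginary part is fixed by the normalization of $\rho_M$ and does not
depend on its shape.

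The scale $\bar\Delta$ is a Bethe logarithm. By (\ref{disp}), it can be read off from
$\int_0^{-\omega}dk_0\,G_M/k_0\to\ln(\omega/\bar\Delta)$. On the negative axis
$0<w<1$ and $dk_0/k_0=dw\,(1+w)/[w(1-w)]$, and at the upper limit
$(1-w)^2\to4E_b/\omega$. The part $G_M=w$ gives $\ln(\omega/4E_b)-1$. Adding the rest
of (\ref{Gint}), one obtains
\begin{equation}
\ln\frac{\bar\Delta}{E_b}=1+\ln4+2\int_0^1dw\,\frac{(1+w)^2}{1-w}
\int_0^1dy\,\frac{(1-y^\eta)(1-y)}{(1+wy)^3}\,.
\end{equation}
Now $0\le y^\eta-1-\eta\ln y\le\frac12\eta^2\ln^2y$. The term linear in $\eta$
contributes
\begin{equation}
\xi\int_0^1dw\,\Big[\frac{1+w}w-\frac{1-w^2}{w^2}\ln(1+w)\Big]=\xi\,(4\ln2-1)\,.
\end{equation}
The remainder is negative and, in modulus, at most
$\xi^2\int_0^1dw\,(1-w)\int_0^1dy\,(1-y)\ln^2y=7\xi^2/8$. For $N_c=3$ this gives
\begin{equation}
\ln\frac{\bar\Delta}{E_b}=1+\ln4+\frac{4\ln2-1}{8}-r=2.60\pm0.01\,,\qquad
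0\le r\le\frac7{512}\,.
\label{bethe}
\end{equation}
The complex endpoint parameter of QCD factorization is thereby determined by the
binding energy.

\paragraph{\it Light-cone sum rule.}
We now let the gluon enter the kaon, with $k=\tau q$. The $J/\psi$ is already
contained in (\ref{vertex}), so that no duality assumption is needed in the
charmonium channel. The factor $G_i/(p\cdot k)$ depends only on final-state momenta
and is kept at its physical value. The sum rule is applied to the remaining
$B\to K$ matrix element at fixed $\tau$, through the correlation function
\begin{equation}
\Pi_i=i\int d^4z\,e^{-i(p+q)z}\langle K(q)|T\{\bar s\,gV_i(1-\gamma_5)b(0)\;
m_b\bar b\,i\gamma_5u(z)\}|0\rangle\,.
\end{equation}
In terms of the field strength,
$V_E+V_M=\frac14\{\es,\sigma^{\alpha\beta}\}G_{\alpha\beta}$. Let the antiquark,
the $s$ quark and the gluon carry the momentum fractions $\bar x=1-x$, $x-\tau$ and
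$\tau$. The $b$ propagator then supplies the factor
$(\ps+x\qs+m_b)/[m_b^2-(p+xq)^2]$. By parity, only the term without $\gamma_5$ in
(\ref{vertex}) contributes. It comes from the axial $b\to s$ current.\footnote{The
vanishing of the corresponding term in $B\to K\ell^+\ell^-$ reported in \cite{MM}
is obtained there from the Dirac structures of the vector current.}

We use the standard three-particle distribution amplitudes \cite{Melic,BBLenz}. At
fixed momentum fractions, the twist-3 amplitude is defined by
\begin{equation}
\langle K|\bar s\,\Gamma\,gG_{\alpha\beta}\,u|0\rangle=-\tfrac14f_{3K}\,
\Tr[\Gamma\qs(q_\alpha\gamma_\beta-q_\beta\gamma_\alpha)\gamma_5]\,\Phi_3\,.
\end{equation}
This field is transverse and does not contribute to $V_M$. Taking the trace gives
\begin{equation}
\langle K|\bar s\,gV_E\,(\ps+x\qs)\,i\gamma_5u|0\rangle
=2f_{3K}\,(p\cdot q)(\epsilon\cdot q)\,\Phi_3\,.
\label{tw3}
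\end{equation}
The mass term of the propagator selects twist 4. Up to a sign, $(V_E+V_M)\gamma_5$
equals $\epsilon^\lambda\tilde G_{\lambda\rho}\gamma^\rho$, and $V_M$ is the part
with $\rho$ along $\hat p$. The transverse values of $\rho$ project on
$2\tilde\phi_\perp\equiv\delta^2\Phi_E$, and the value along $\hat p$ projects on
$-\tilde\phi_\parallel\equiv\delta^2\Phi_M$. Thus
\begin{equation}
\langle K|\bar s\,gV_i\,i\gamma_5u|0\rangle=f_K\delta^2\,(\epsilon\cdot q)\,\Phi_i\,.
\label{tw4}
\end{equation}
The sign follows from $D^2u=\frac g2\sigma^{\alpha\beta}G_{\alpha\beta}u$ and the
normalization $\langle K|\bar s\es\,i\gamma_5D^2u|0\rangle=f_K\delta^2\epsilon\cdot q$.
The asymptotic forms are
\begin{equation}
\Phi_3=360\,\bar x(x-\tau)\tau^2\,,\qquad\Phi_E=20\,\tau^2\bar\tau\,,\qquad
\Phi_M=40\,\bar x(x-\tau)\tau\,.
\label{DA}
\end{equation}

The denominator of the propagator is $x\,[s(x)-(p+q)^2]$, with
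$s(x)=m_\psi^2+(m_b^2-m_\psi^2)/x$. On its pole the factor $2p\cdot q$ in
(\ref{tw3}) becomes $(m_b^2-m_\psi^2)/x$. The $B$ meson contributes to $\Pi_i$ the
required matrix element times $f_Bm_B^2/[m_B^2-(p+q)^2]$. After Borel transformation
and subtraction of the continuum above $s_0=s(x_0)$, one obtains
\begin{align}
\tilde F_{\rm 3p}={}&\frac{m_b}{N_cf_Bm_B^2(m_B^2-m_\psi^2)}
\int_{x_0}^1\frac{dx}x\,e^{(m_B^2-s(x))/M^2}\int_0^x\frac{d\tau}\tau\nonumber\\
&\times\Big\{\Big[f_{3K}\,\frac{m_b^2-m_\psi^2}x\,\Phi_3+m_bf_K\delta^2\,\Phi_E\Big]G_E(\tau\omega)
+m_bf_K\delta^2\,\Phi_M\,G_M(\tau\omega)\Big\}\,.
\label{sr}
\end{align}

\paragraph{\it Total amplitude.}
It remains to add the known hard vertex correction \cite{CK,CY}. We take
Eqs.~(2.21)--(2.23) of \cite{CY} with equal momentum fractions of the charm quarks
and $F_0/F_1=1-z$, where $z=m_\psi^2/m_B^2$. In the NDR scheme, naive factorization
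and the vertex correction together give
\begin{align}
a_2^V=C_2+\frac{C_1}{N_c}+\frac{\alpha_sC_F}{4\pi}\frac{C_1}{N_c}\Big[&12\ln\frac{m_b}\mu-18+\frac{2z}{2-z}
\nonumber\\
&+\frac{4(1-z)(3-2z)}{(2-z)^2}\big(\ln(1-z)-i\pi\big)\Big]\,.
\label{aV}
\end{align}
At $\mu=m_b$, with $C_1=1.082$, $C_2=-0.185$ \cite{BBL} and $\alpha_s=0.22$, one has
$a_2^V=0.020-0.058\,i$. Altogether,
\begin{equation}
a_2=a_2^V+2C_1\,\frac{\tilde F_{\rm sp}+\tilde F_{\rm 3p}}{F^+_{BK}(m_\psi^2)}\,.
\label{total}
\end{equation}

If the distribution amplitudes are nonnegative, as the asymptotic ones are, then
$G_E$ and $G_M$ enter (\ref{sp}) and (\ref{sr}) with nonnegative weights. By
(\ref{ImG}), each soft term then has a nonpositive imaginary part, so that
\begin{equation}
\im a_2\;\le\;\im a_2^V\;<\;0\,.
\label{sign}
\end{equation}
To the order considered, this holds for every $E_b$ and for all positive
$\lambda_B$, $\mu_K$, $f_{3K}$ and $\delta^2$.

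\paragraph{\it Numerical estimate.}
For real charmonium $E_b$ is not much larger than $\Lambda_{\rm QCD}$, and the
following numbers are an extrapolation. The limit (\ref{X}) is approached slowly,
so we do not expand in $b=E_b/\omega$. This retains all terms
$(\alpha_s\sqrt{m_c/k_0}\,)^n$. For $\tau\sim1$, these terms are of the same order as
hard corrections that we omit. We use the large-$N_c$ form (\ref{Glarge}). According
to (\ref{bethe}), the octet potential raises $\bar\Delta$ by about $25\%$, which is
small compared with the range of $E_b$ considered below.

All integrals over $\tau$ reduce to the moments
$I_n^i=\int_0^1d\tau\,\tau^nG_i(\tau\omega)$. With $\sigma=\sqrt{b(1-b)}$ and
$d=b+i\sigma$, they are
\begin{align}
I^M_{-1}&=2d-1-2\ln2d\,,&
I^M_1&=\tfrac12-2b+\tfrac43b^2-\tfrac{4i}3\sigma(1-b)\,,\nonumber\\
I^M_0&=1-4d+4b\ln2d\,,&
I^M_2&=\tfrac13-b+\tfrac8{15}b^3-\tfrac{4i}{15}\sigma(1-b)(3+2b)\,,
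\end{align}
and $3I^E_n=4I^M_n-4bI^M_{n-1}-1/(n+1)$. For $\phi_K=6\tau\bar\tau$, the twist-2
integral in (\ref{sp}) is $6(I_0^E-I_1^E)$, and $X=I_0^E+I_{-1}^M-I_0^M$. The
$\tau$ integrals of $\Phi_3$, $\Phi_E$ and $\Phi_M$ in (\ref{sr}) are
\begin{equation}
360\,\bar xx^3(I^E_1-I^E_2)\,,\qquad20\,x^2(I^E_1-xI^E_2)\,,\qquad
40\,\bar xx^2(I^M_0-I^M_1)\,,
\end{equation}
with $b$ replaced by $b/x$.

The second term of (\ref{total}) is evaluated at $2$~GeV. We take $C_1=1.14$,
$\alpha_s=0.30$, $\mu_K=2.5$~GeV, $\lambda_B=0.35$~GeV, $f_K=0.156$~GeV and
$f_B=0.19$~GeV, together with $f_{3K}=0.0033$~GeV$^2$ and $\delta^2=0.17$~GeV$^2$
\cite{BBLenz}. As in \cite{Melic}, $F^+_{BK}(m_\psi^2)=0.55$. The sum rule
parameters are $m_b=4.7$~GeV, $M^2=10$~GeV$^2$ and $x_0=1/2$, which corresponds to
$s_0=34.6$~GeV$^2$. The $x$ integral is taken with the three-point Simpson rule.
We choose $b=0.06$, $0.12$ and $0.24$. The lowest value corresponds to the Coulomb
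wave function that reproduces $f_\psi$ at leading order. The highest slightly exceeds
the distance of the $J/\psi$ from the open-charm threshold.

\begin{table}[t]
\centering\small
\begin{tabular}{lccccc}
\hline
&$10^3\tilde F_{\rm sp}$, twist 2&$10^3\tilde F_{\rm sp}$, twist 3&
$10^3\tilde F_{\rm 3p}$&$|a_2|$&$\arg a_2$\\
\hline
$G_E=G_M=1$&$10.2$&divergent&$11.0$&$0.12$&$-28^\circ$\\
\hline
Coulomb, $E_b=0.18$ GeV&$2.2-6.6i$&$1.8-10.9i$&$3.7-8.1i$&$0.17$&$-72^\circ$\\
Coulomb, $E_b=0.35$ GeV&$-0.4-5.6i$&$-1.2-8.6i$&$0.0-7.5i$&$0.15$&$-85^\circ$\\
Coulomb, $E_b=0.71$ GeV&$-2.2-3.3i$&$-3.2-5.4i$&$-3.0-4.7i$&$0.11$&$-98^\circ$\\
\hline
Pole model, $\Delta_0=\omega/4$&$9.3-12.1i$&$5.4-15.5i$&$14.5-14.4i$&$0.27$&$-59^\circ$\\
Pole model, $\Delta_0=\omega/3$&$6.6-14.3i$&$3.4-15.5i$&$10.9-19.6i$&$0.28$&$-68^\circ$\\
\hline
\end{tabular}
\caption{\it Nonfactorizable amplitudes and the resulting $a_2$. In the first row
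the divergent term is left out of $a_2$. The last two rows are a model.}
\label{tab}
\end{table}

The results are collected in Table~\ref{tab}. Without binding, (\ref{sr}) gives
$\tilde F_{\rm 3p}=0.011$. This lies within the range $0.009\div0.017$ obtained in
\cite{MR} with a different treatment of the $J/\psi$. With binding, the same term is
mainly imaginary, and the twist-3 spectator term is at least as large. The Coulomb
form factors give
\begin{equation}
\arg a_2\simeq-(70\div100)^\circ\,,\qquad|a_2|=0.11\div0.17\,.
\label{final}
\end{equation}
These ranges reflect only the variation of $E_b$. At the central value all three soft
terms are nearly imaginary, so the phase depends little on $\lambda_B$, $f_{3K}$ and
$\delta^2$. It is more sensitive to the real part of (\ref{aV}). A shift of $0.05$,
which is the size of its scale dependence, moves the phase by about $20^\circ$.

The modulus depends on the shape of $\rho_i$. To illustrate this, the table includes
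the model $\rho_E=\rho_M=\delta(\Delta-\Delta_0)$ with $\Delta_0=0.74$ and
$0.98$~GeV. Its moments are $I_{-1}=L(\Delta_0)$ and
$I_n=1/(n+1)+(\Delta_0/\omega)I_{n-1}$. The model satisfies (\ref{disp}), but it is
not derived from QCD.

\section{Conclusions}

Firstly, for $m_cv^2\gg\Lambda_{\rm QCD}$ the chirally enhanced spectator
contribution to $B\to J/\psi K$ is calculable. Its endpoint region is the magnetic
dipole transition of a $^1S_0$ octet pair, and the complex parameter of QCD
factorization takes the value $X=\ln(\omega/E_b)-2.60-i\pi+O(v)$. The same octet
propagation turns the real sum rule estimate of \cite{MR} into the complex amplitude
(\ref{sr}).

Secondly, the phase can be compared with experiment. The $J/\psi$ pole enters the
effective coefficient $C_9$ of $B\to K\mu^+\mu^-$ as a positive multiple of
$a_2/(m_\psi^2-m_{\mu\mu}^2-im_\psi\Gamma_\psi)$. The phase fitted in \cite{LHCb} is
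therefore $\arg a_2$. That analysis finds four solutions,
\begin{equation}
(\arg a_2)^{exp}=-95^\circ,\ -86^\circ,\ +84^\circ,\ +93^\circ\,,
\end{equation}
each with an error of $3^\circ$ (for a later analysis of this decay see
\cite{LHCb26}). The inequality (\ref{sign}) selects the first two, and (\ref{final})
agrees with them. A nearly real $a_2$, as found in \cite{MR,Yang}, agrees with none.

Finally, we have not resolved the discrepancy in the branching ratio. The modulus in
(\ref{final}) is about half of $|a_2|^{exp}=0.29\pm0.03$ \cite{MR}. The pole model
shows that narrower spectral densities can supply the missing factor while the phase
stays large and negative. A prediction of $|a_2|$ for real charmonium therefore
requires $G_E$ and $G_M$ beyond the Coulomb approximation, as well as the omitted
radiative and power corrections.

\end{document}
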